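\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ch}{\mathsf{C}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\Cone}{\mathrm{Cone}}
\newcommand{\Tot}{\mathrm{Tot}}
\newcommand{\tensor}{\otimes}

\begin{document}

\title[Matrices of higher Barvinok rank]{Universality for the space of
matrices of bounded Barvinok rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B^r_{d,n}$ be the space of real $d\times n$ matrices of Barvinok
rank at most $r$, modulo translation and rescaling. Confirming a
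conjecture of Develin, Hultman and Jonsson proved that $B^2_{d,n}$ is a
manifold whose homology stays simple as $n$ grows. We show that in
higher rank the topology is arbitrary, both locally and globally. For
each fixed $r\ge5$, every finite simplicial complex occurs as a link in
some $B^r_{d,n}$. It is therefore undecidable whether the space is a
piecewise linear manifold near a given matrix. When $r$ is allowed to
grow, every finite complex is a stable homotopy retract of some
$B^r_{d,n}$. Finally, the Betti numbers grow exponentially in $n$ for
each $r\ge5$ and suitable $d$, and there are fixed $r$ and $d$ such that
every finite abelian group embeds in the homology of $B^r_{d,n}$ for
some $n$.
\end{abstract}

\maketitle

\section{Introduction}

Replacing addition by minimum and multiplication by addition turns the
real numbers into the {\em tropical semiring}. Its matrix product is
\[
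(U\odot V)_{ij}=\min_k\,(U_{ik}+V_{kj}).
\]
The {\em Barvinok rank} of a real $d\times n$ matrix is the least $r$ for
which the matrix is a tropical product of a $d\times r$ matrix and an
$r\times n$ matrix. Equivalently, it is the least number of points whose
tropical convex hull contains the columns. The notion comes from
optimization, where it singles out tractable cases of the travelling
salesman problem \cite{BFJTWW}. Develin, Santos and Sturmfels \cite{DSS}
compare it with the other tropical notions of rank.

Write $B^r_{d,n}$ for the space of $d\times n$ matrices of Barvinok rank
at most $r$, with the matrices of rank one removed, modulo positive
rescaling and the addition of constants to rows and columns. Develin
\cite[\S~5]{DevelinSecant} identified it with a polytopal complex of
regular subdivisions of a product of simplices and pointed to its
description as an important problem. For $r=2$, he conjectured that
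the space is a manifold and that its homology does not become more
complicated as $n$ grows \cite{Develin}. Hultman and Jonsson \cite{HJ}
proved both statements. They showed that
\[
B^2_{d,n}\cong (S^{d-2}\times S^{n-2})/\Z_2,
\]
that its Betti numbers are at most two, and that all torsion in its
homology has order two. Matrices of tropical rank two are also well
behaved: they form a shellable complex, by Markwig and Yu \cite{MY}.

This paper addresses the corresponding questions for larger $r$. We find
that there is no restriction on the singularities, and none on the
groups that embed in the homology. Our results are the following three
theorems, in which simplicial complexes are finite and nonempty, and
$\Cone(K)$ is the open cone over $K$.

\begin{theorem}\label{th:local}
Fix $r\ge5$. For every simplicial complex $K$ there are $d$, $n$, $k$ and
a point of $B^r_{d,n}$ with a neighbourhood that is PL homeomorphic to
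$\R^k\times\Cone(K)$.
\end{theorem}

\begin{theorem}\label{th:retract}
Let $K$ be a simplicial complex. For every sufficiently large $r$ there
is a $d$ such that, for all sufficiently large $n$, an iterated
suspension of $K$ is a homotopy retract of $\Sigma^{d+n}B^r_{d,n}$. In
particular, $\widetilde H_*(K;\Z)$ is a direct summand of
$\widetilde H_*(B^r_{d,n};\Z)$, up to a shift in degree.
\end{theorem}

\begin{theorem}\label{th:homology}
\begin{itemize}
\item[(a)] Let $r\ge5$ and $d=\binom{r}{\lfloor r/2\rfloor}$. There is an
$n_0$ such that, for all $n>n_0$, some Betti number of $B^r_{d,n}$ is at
least
\[
\binom{r-1}{\lfloor r/2\rfloor}^{n-n_0}.
\]
\item[(b)] For every sufficiently large $r$ there are $d$ and $n_0$ such
that, for all even $m\ge2$, the group
\[
\left(\Z_{2^m-1}\oplus\Z_{3^m-1}\right)^{m+1}
\]
is a direct summand of an integral homology group of $B^r_{d,n_0+m+1}$.
Consequently, with $r$ and $d$ fixed, every finite abelian group embeds
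in a homology group of $B^r_{d,n}$ for some $n$.
\end{itemize}
\end{theorem}

Thus, the manifold part of Develin's conjecture fails in every rank from
five on, and so does the homological part. Theorem~\ref{th:local} even
makes the manifold property undecidable; see
Corollary~\ref{cor:undecidable}. Our constructions do not apply in ranks
three and four, and we leave open whether Theorem~\ref{th:local} holds
for $r=4$. The rank needed in Theorem~\ref{th:homology}(b) is large, and
we have not tried to minimize it.

Universality theorems go back to Mn\"ev \cite{Mnev} and are also known
as Murphy's law, after Vakil \cite{Vakil}. Katz and Payne \cite{KP}
proved one for realization spaces of tropical fans. Shitov
\cite{ShitovUniv} proved one for the space of nonnegative factorizations
of a single matrix, with unbounded rank. Those theorems concern the ways
to realize a given object, whereas ours concern the space of all matrices
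of given rank. The closest earlier results are Develin's examples of
impure tropical secant complexes of other linear spaces
\cite[\S~4]{DevelinSecant} and Shitov's theorem that recognizing Barvinok
rank at most $r$ is NP-complete for fixed $r\ge7$ \cite{Shitov}. From
\cite[\S~4]{Shitov} we borrow the device of bordering a matrix by a
tropical identity block in order to prescribe some terms of a
factorization.

The paper is arranged as follows. Section~\ref{se:rank} fixes notation.
Theorem~\ref{th:local} is proved in Section~\ref{se:local}. In
Section~\ref{se:frames} we construct matrices with rigid factorizations
and use them to prove Theorem~\ref{th:retract}. The last section contains
the chain-level computation behind Theorem~\ref{th:homology}.

\section{Tropical factorizations and Barvinok rank}\label{se:rank}

Put $\TT=\R\cup\{\infty\}$ and $[r]=\{1,\dots,r\}$. The {\em support} of a
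vector in $\TT^r$ is the set of indices of its finite coordinates. In a
factorization $M=U\odot V$ of a real matrix we allow $U$ and $V$ to have
entries in $\TT$. This does not change the rank, because infinite entries
can be replaced by large real numbers.

The $k$th {\em term} of the factorization is the matrix
$(U_{ik}+V_{kj})_{i,j}$. It is entrywise at least $M$, and we say that it
{\em covers} the positions where equality holds. Every position is
covered by some term. To {\em normalize} a factorization is to permute
its terms and to add constants to the columns of $U$ while subtracting
them from the corresponding rows of $V$.

\begin{lemma}\label{lem:cover}
A term that covers $(i,j)$ is at least $M_{i'j}+M_{ij'}-M_{ij}$ at
$(i',j')$. In particular, it does not cover $(i',j')$ if
$M_{ij}+M_{i'j'}<M_{ij'}+M_{i'j}$.
\end{lemma}
\begin{proof}
Such a term $T$ satisfies $T_{i'j'}=T_{i'j}+T_{ij'}-T_{ij}$, where
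$T\ge M$ and $T_{ij}=M_{ij}$.
\end{proof}

Let $X^r_{d,n}\subseteq\R^{d\times n}$ be the set of matrices of Barvinok
rank at most $r$. It is a finite union of polyhedral cones. It is
invariant under translation by the linear space $X^1_{d,n}$, which has
dimension $d+n-1$.

\begin{definition}
The compact polyhedron $B^r_{d,n}$ is the link of the origin in
$X^r_{d,n}/X^1_{d,n}$.
\end{definition}

We denote one-point compactification by a superscript plus sign. Since
$X^r_{d,n}\cong\R^{d+n-1}\times\Cone(B^r_{d,n})$, we have
\begin{equation}\label{eq:plus}
(X^r_{d,n})^+\cong\Sigma^{d+n}B^r_{d,n}.
\end{equation}

We shall often study the matrices within a small distance $\varepsilon$
of a fixed one. In that situation, $\approx$ and $\gtrsim$ denote
equality and inequality up to an error $O(\varepsilon)$.

\section{The singularities of $B^r_{d,n}$}\label{se:local}

In this section we prove Theorem~\ref{th:local}. After a barycentric
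subdivision, $K$ is the complex of independent sets of a graph $G$ with
vertex set $[m]$. We first encode $G$ in a completion problem of rank
two, and then use the remaining $r-2$ terms to fill the unspecified
positions.

\subsection{A partial matrix}

Put $g=2m+1$. We define a partial matrix $N^0$ whose columns are
partitioned into {\em sites}. Each column $j$ has a {\em level}
$h(j)\in\{0,\dots,g+1\}$. Each site has one {\em site row}, which is
specified only in the columns of that site. The sites are as follows.
\begin{itemize}
\item One site has three columns, of levels $(0,g,g+1)$. Its row is
$(-100g-1,-1,0)$.
\item For each triple $(h,h',c)$ in the list
\[
(0,h,-10),\ (h,g,-10)\quad(0<h<g),\qquad
(t,m+s,1)\quad(s,t\text{ adjacent in }G),
\]
one site has two columns, of levels $(h,h')$. Its row is
$(-100(h'-h)-c,\,0)$. Each edge of $G$ is used in both orders.
\item For each $s\in[m]$, the $s$th {\em special} site has three columns,
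of levels $(s,m+s,g)$. Its row is $(-100m,0,0)$.
\end{itemize}
In addition, there is a {\em level row} $\ell_h$ for $0\le h\le g$. It is
specified in the columns of level at least $h$, with entry $-1$ at level
$h$ and entry $0$ above. Finally, there is a row $*$ in which every entry
is specified and equal to $0$.

Let $\Omega$ be the set of specified positions. Note that every row is
specified in some column $j$ with $1\le h(j)\le g$, and that only one
column has level $g+1$.

Consider a partial matrix $N\in\R^\Omega$ close to $N^0$, and put
$\bar N_{ij}=N_{ij}-N_{*j}$. Let $t_s$ be the third entry minus the second
entry of the $s$th special row of $\bar N$. A {\em solution} for $N$ is a
family of real numbers with
\[
N_{ij}=\min(x_i+y_j,\ x'_i+y'_j)\qquad\text{for all }(i,j)\in\Omega .
\]

\begin{lemma}\label{lem:completion}
If $N$ is sufficiently close to $N^0$, then it has a solution if and only
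if
\begin{itemize}
\item[(i)] for each $h$, the entries of $\bar N$ in row $\ell_h$ at levels
above $h$ are all equal;
\item[(ii)] all $t_s$ are nonnegative, and $\{s:t_s>0\}$ is independent
in $G$.
\end{itemize}
Moreover, with $C=200(g+1)$, every solution can be normalized so that all
its variables are at least $-C$, and so that $x_{\ell_0}$, $x'_*$ and all
$y_j,y'_j$ with $1\le h(j)\le g$ are at most $C$.
\end{lemma}

\begin{proof}
We may replace $N$ by $\bar N$. Take a solution, and normalize it so that
$x_*=x'_*=0$ and $x_{\ell_0}\le x'_{\ell_0}$. Then $\min(y_j,y'_j)=0$ for
all $j$, so every entry of row $\ell_0$ is at least $x_{\ell_0}$. Hence,
$-1\gtrsim x_{\ell_0}$. If $h(j)>0$, then $x_{\ell_0}+y_j\gtrsim0$. This
forces $y_j>0$, and thus
\[
y'_j=0\qquad\text{whenever }h(j)>0.
\]
Every row of $N^0$ has a zero at a positive level, so $x'_i\gtrsim0$ for
all $i$. As $y'\ge0$, the positions where $N^0$ is negative are covered by
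the unprimed term.

Now renormalize the unprimed term so that $x_{\ell_0}=-1$. The level rows
show that $y_j\approx100h+z_h$ for the columns of level $h\le g$, where
$z_h$ depends only on $h$ and $z_0=0$. They also show that
$y_j\gtrsim100g+z_g+1$ for the column of level $g+1$. The first site gives
$z_g\approx0$, and the site of a triple $(h,h',c)$ gives
\begin{equation}\label{eq:z}
z_{h'}-z_h\gtrsim c.
\end{equation}
In particular, $10\gtrsim|z_h|$ for $h\le g$. The asserted upper bounds and
the lower bounds on $y,y',x'$ follow. So does the lower bound on $x_i$,
since $x_i\ge N_{ij}-y_j$ for a column with $1\le h(j)\le g$.

These estimates show that the unprimed term exceeds $70$ at the zeros of
$N^0$ in the rows $\ell_h$ with $h<g$, and at the third entry of each
special row. All these entries are therefore equal to $x'_i$. This proves
(i) and the inequalities $t_s\ge0$. If $t_s>0$, then the second entry of
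the $s$th special row is covered by the unprimed term, and so
$z_{m+s}\approx z_s$. If this happened for two adjacent vertices $s$ and
$t$, then \eqref{eq:z} would give
\[
0\approx(z_{m+s}-z_t)+(z_{m+t}-z_s)\gtrsim2,
\]
which is absurd. This proves (ii).

Conversely, assume (i) and (ii), and let $S=\{s:t_s>0\}$. Put $z_s=-2$ and
$z_{m+s}=2$ for $s\in[m]\setminus S$, and $z_h=0$ for all other levels.
Set $y_j=100h(j)+z_{h(j)}$ and $x_*=1$. Let $\Phi\subset\Omega$ consist of
the positions where $N^0$ is negative and the second positions of the
special rows with $s\in S$. We can choose the remaining $x_i$ so that
$x_i+y_j=N^0_{ij}$ on $\Phi$. Since $S$ is independent, we then have
$x_i+y_j\ge N^0_{ij}+1$ on $\Omega\setminus\Phi$.

As a bipartite graph on rows and columns, $\Phi$ is a forest. Indeed, the
level rows span disjoint stars. A site row is attached to one star, or
joins the stars of levels $0$ and $g$, or joins those of levels $s$ and
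$m+s$. After a small perturbation of $x$ and $y$, the unprimed term thus
equals $N$ on $\Phi$ and exceeds $N$ on $\Omega\setminus\Phi$. Let
$y'=0$, and let $x'_i$ be the largest entry in row $i$. By (i) and (ii),
the primed term covers $\Omega\setminus\Phi$.
\end{proof}

\subsection{Proof of Theorem \ref{th:local}}

Number the sites $1,\dots,\nu$, and let $u(j)$ be the site of column $j$.
Choose an even integer $\lambda\gg C$ and an integer
$\omega\gg\lambda(g+\nu)$. For $3\le k\le r$ we define
$D^k_{ij}=a_{ik}+b_{kj}$ as follows. Put
\[
b_{3j}=\lambda h(j),\qquad b_{4j}=\lambda u(j),\qquad
b_{5j}=-\lambda u(j),\qquad b_{kj}=0\quad(k\ge6).
\]
Put $a_{i3}=-\lambda(h-\frac12)$ if $i=\ell_h$ with $h\ge1$. Put
$a_{i4}=-\lambda(u-\frac12)$ and $a_{i5}=\lambda(u+\frac12)$ if $i$ is the
row of site $u$. All other $a_{ik}$ are equal to $\omega$.

On $\Omega$, every $D^k$ is at least $\lambda/2$. At a position
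$(i,j)\notin\Omega$, there is one index $k=k(i,j)$ with
$D^k_{ij}\le-\lambda/2$, and $D^l_{ij}\ge\lambda/2$ for $l\ne k$. For this
$k$ we have $|a_{ik}|\ll\omega$.

Complete $N^0$ by placing $D^{k(i,j)}_{ij}$ at each $(i,j)\notin\Omega$.
Call the resulting positions {\em inner}. Then add {\em border} rows and
columns $\bar3,\dots,\bar r$ to obtain a matrix $M^0$ with
\[
M^0_{i\bar k}=a_{ik},\qquad M^0_{\bar kj}=b_{kj},\qquad
M^0_{\bar k\bar k}=0,\qquad M^0_{\bar k\bar l}=2\omega\quad(k\ne l).
\]
For $M$ close to $M^0$, let $T^k$ be the rank one matrix that agrees with
$M$ in row $\bar k$ and column $\bar k$. Then $T^k\approx D^k$ at the inner
positions. At every border position outside row $\bar k$ and column
$\bar k$, we have $T^k>M$.

\begin{lemma}\label{lem:border}
A matrix $M$ sufficiently close to $M^0$ has Barvinok rank at most $r$ if
and only if $M|_\Omega$ has a solution and $M_{ij}=T^{k(i,j)}_{ij}$ at all
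inner positions $(i,j)\notin\Omega$.
\end{lemma}

\begin{proof}
Suppose that the conditions hold. By Lemma~\ref{lem:completion}, the two
terms of a solution are at least $-2C$ at all inner positions. Extend
them by $\infty$ to the border. Together with $T^3,\dots,T^r$, they form a
factorization of $M$.

Conversely, take a factorization of $M$ with $r$ real terms. By
Lemma~\ref{lem:cover}, the positions $(\bar k,\bar k)$ are covered by
distinct terms, and we may number the terms so that the $k$th one covers
$(\bar k,\bar k)$ and is at least $T^k$. Hence, terms $3,\dots,r$ cover no
position of $\Omega$. The first two terms therefore restrict to a
solution, which we normalize as in Lemma~\ref{lem:completion}.

Let $(i,j)\notin\Omega$ be inner, and put $k=k(i,j)$. The first two terms
are at least $-2C$ at $(i,j)$, so the $k$th term covers this position. It
remains to show that the $k$th term also covers $(i,\bar k)$ and
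$(\bar k,j)$, for then it equals $T^k$ at $(i,j)$.

A term $l\ge3$ with $l\neq k$ covers neither position, because $T^l>M$
there. For the first term, we have
\[
x_i+y_{\bar k}=(x_i-x_{\ell_0})+(x_{\ell_0}+y_{\bar k})
\gtrsim-2C+\omega>a_{ik}+1.
\]
Choose $j'$ with $(i,j')\in\Omega$ and $1\le h(j')\le g$. Then
$b_{kj'}-b_{kj}=D^k_{ij'}-D^k_{ij}\ge\lambda$, and so
\[
x_{\bar k}+y_j=(x_{\bar k}+y_{j'})+(y_j-y_{j'})
\gtrsim b_{kj}+\lambda-2C>b_{kj}+1.
\]
Thus, the first term covers neither position. The same estimates, with
row $*$ in place of $\ell_0$, apply to the second term.
\end{proof}

The equations in Lemma~\ref{lem:border} and in
Lemma~\ref{lem:completion}(i) define a linear space $E$ of matrices. The
forms $t_1,\dots,t_m$ are linearly independent on $E$, since the second
entries of the special rows occur in none of the equations. By the two
lemmas, $X^r_{d,n}$ coincides near $M^0$ with
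\[
\{M\in E:\ t(M)\ge0,\ \{s:t_s(M)>0\}\in K\}\ \cong\ E_0\times\Cone(K),
\]
where $E_0=\{M\in E:t(M)=0\}$. The space $E_0$ contains $X^1_{d,n}$ and
$M^0$, and $M^0\notin X^1_{d,n}$. Dividing by $X^1_{d,n}$ and by rescaling
thus only lowers the dimension of the factor $E_0$. This proves
Theorem~\ref{th:local}.

\begin{corollary}\label{cor:undecidable}
Fix $r\ge5$. No algorithm decides, for a given integer matrix in
$X^r_{d,n}\setminus X^1_{d,n}$, whether $B^r_{d,n}$ is a PL manifold
without boundary near the corresponding point.
\end{corollary}
\begin{proof}
The matrix $M^0$ is computable from $K$, and $\R^k\times\Cone(K)$ is such a
manifold if and only if $K$ is a PL sphere. By Novikov's theorem
\cite[\S~10]{VKF}, no algorithm decides whether a five-dimensional
simplicial complex is a PL sphere.
\end{proof}

\section{Retracts of $B^r_{d,n}$}\label{se:frames}

We now turn to the global topology. The plan is to find a Euclidean space
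that maps properly to $X^r_{d,n}$, and homeomorphically onto a
neighbourhood of one matrix. Near that matrix, the factorization is so
rigid that additional rows and columns can be read off from their
entries.

\subsection{Frames}

Let $F$ be a simplicial complex with vertex set $[r]$ and facets
$\sigma_i$, $i\in I$. Call a minimal nonface of $F$ {\em tight} if it
contains a facet. It then has the form $\sigma_i\cup\{v\}$.

\begin{definition}
The complex $F$ is a {\em frame} if the following hold.
\begin{itemize}
\item[(F1)] Every facet is contained in a tight nonface.
\item[(F2)] For every facet $\sigma$ and every $w\notin\sigma$, the set
$\sigma\cup\{w\}$ contains a tight nonface.
\item[(F3)] There are distinct indices $i(1),\dots,i(r)\in I$ with
$k\notin\sigma_{i(k)}$ and with the following property. For all $k\ne l$,
some facet whose index is not on this list contains $k$ but not $l$.
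\end{itemize}
\end{definition}

Fix a frame. Call the indices outside the list in (F3) {\em ordinary},
and put $\alpha_i=[r]\setminus\sigma_i$. Let $J$ be the set of triples
$j=(i,v,k)$ such that $\beta_j=\sigma_i\cup\{v\}$ is a tight nonface and
$k\in\sigma_i$. We call $i$ the {\em partner} of $j$ and $k$ its
{\em leader}. By (F1), we can choose for each $k$ a triple $j(k)$ with
leader $k$.

Let $\CC$ be the set of pairs
$(U,V)\in\TT^{I\times r}\times\TT^{r\times J}$ such that row $i$ of $U$ has
support $\alpha_i$, column $j$ of $V$ has support $\beta_j$, and
$U_{i(k),k}=0$ for all $k$. This is a Euclidean space. No $\beta_j$ is
contained in a facet, so $\mu(U,V)=U\odot V$ is a real matrix. We thus
have a map $\mu:\CC\to X^r_{I,J}$.

\begin{lemma}\label{lem:proper}
The map $\mu$ is proper.
\end{lemma}
\begin{proof}
If $k\in\alpha_i$, then (F2) provides a $j$ with
$\alpha_i\cap\beta_j=\{k\}$. If $k\in\beta_j$, then the minimality of
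$\beta_j$ provides an $i$ with the same property. For such pairs,
$M=\mu(U,V)$ satisfies $M_{ij}=U_{ik}+V_{kj}$.

Suppose that $M$ stays bounded. We have $V_{kj}\ge M_{i(k),j}$ for all $j$,
with equality for some $j'$, and then $U_{ik}\ge M_{ij'}-V_{kj'}$. Hence,
all finite entries of $U$ and $V$ are bounded below. Each of them occurs
in an identity $M_{ij}=U_{ik}+V_{kj}$, so it is also bounded above.
\end{proof}

Define $(U^0,V^0)\in\CC$ as follows. The finite entries of $U^0$ are $0$,
except that $U^0_{i(k),l}=10$ for $l\in\alpha_{i(k)}\setminus\{k\}$. For
$j=(i,v,k)$, put
\[
V^0_{kj}=0,\qquad V^0_{lj}=100\quad(l\in\sigma_i\setminus\{k\}),\qquad
V^0_{vj}=1000 .
\]
If $j$ has leader $k$, then $M^0=\mu(U^0,V^0)$ satisfies
\begin{equation}\label{eq:M0}
\begin{aligned}
&M^0_{ij}=U^0_{ik}\in\{0,10\}&&\text{if $k\in\alpha_i$,}\\
&M^0_{ij}\in\{100,110\}&&\text{if $k\in\sigma_i$ and $i$ is not the
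partner of $j$,}\\
&M^0_{ij}\in\{1000,1010\}&&\text{if $i$ is the partner of $j$.}
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:rigid}
There is an open neighbourhood $\NN$ of $M^0$ in $X^r_{I,J}$ such that
$\mu:\mu^{-1}(\NN)\to\NN$ is a homeomorphism. Moreover, if
$M=\mu(U,V)\in\NN$, then every factorization $M=U'\odot V'$ with $r$ terms
can be normalized so that
\begin{itemize}
\item[(a)] $U'_{il}=U_{il}\approx U^0_{il}$ for $l\in\alpha_i$, and
$U'_{il}\gtrsim1000$ for $l\in\sigma_i$;
\item[(b)] if $j$ has partner $i$, then $V'_{lj}=V_{lj}\approx V^0_{lj}$
for $l\in\sigma_i$, and $V'_{lj}\gtrsim990$ for $l\in\alpha_i$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $M=U'\odot V'$ be close to $M^0$. By \eqref{eq:M0} and
Lemma~\ref{lem:cover}, the $r$ positions $(i(k),j(k))$ are covered by
distinct terms. Normalize so that the $k$th term covers $(i(k),j(k))$ and
$U'_{i(k),k}=0$. From
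\[
U'_{il}\ge M_{i,j(l)}-M_{i(l),j(l)}\qquad\text{and}\qquad
V'_{lj}\ge M_{i(l),j}
\]
we get $U'\gtrsim0$ and $V'\gtrsim0$. We also get $V'_{lj}\gtrsim10$ unless
$l$ is the leader of $j$.

Let $j$ have leader $k$. By the last estimate, the positions in column $j$
where $M^0=0$ are covered by term $k$. Hence,
\begin{equation}\label{eq:read}
V'_{kj}=M_{i(k),j}\qquad\text{and}\qquad
U'_{ik}=M_{i,j(k)}-M_{i(k),j(k)},
\end{equation}
where the second identity holds for ordinary $i$ with $k\in\alpha_i$. For
$l\ne k$, (F3) gives an ordinary $i$ with $k\in\sigma_i$ and
$l\in\alpha_i$, and so $V'_{lj}\ge M_{ij}-U'_{il}\gtrsim100$. Therefore,
term $k$ also covers the positions in column $j$ where $M^0=10$. It
follows that \eqref{eq:read} holds for all $i$ with $k\in\alpha_i$.

If $l\in\sigma_i$, then by (F1) some $j$ has partner $i$ and leader $l$,
and $U'_{il}\ge M_{ij}-V'_{lj}\gtrsim1000$. If $j$ has partner $i$ and
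$l\in\alpha_i$, then $V'_{lj}\ge M_{ij}-U'_{il}\gtrsim990$.

Next, let $j=(i,v,k)$ and $l\in\sigma_i\setminus\{k\}$. Choose $i'$ with
$\alpha_{i'}\cap\beta_j=\{l\}$. Every index other than $l$ belongs to
$\sigma_{i'}$ or to $\alpha_i$, so the corresponding term is
$\gtrsim990$ at $(i',j)$. Hence,
\begin{equation}\label{eq:read2}
V'_{lj}=M_{i'j}-U'_{i'l}.
\end{equation}

Define $\psi(M)=(U,V)\in\CC$ by the linear formulas \eqref{eq:read} and
\eqref{eq:read2}, together with $V_{vj}=M_{ij}-U_{iv}$ for $j=(i,v,k)$.
Then $\psi$ is continuous, $\psi(M^0)=(U^0,V^0)$, and (a) and (b) hold. We
claim that $\mu(\psi(M))=M$. At a partner position this holds by the
definition of $V_{vj}$. At any other position, $110\gtrsim M_{ij}$, and
each term of $U\odot V$ either equals the corresponding term of
$U'\odot V'$, or both are $\gtrsim990$.

Finally, suppose that $(U',V')$ lies in $\CC$ before normalization. By
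(a), the permutation of terms used above maps each $\alpha_i$ to itself.
By (F3), it is the identity. Thus, $(U',V')$ is already normalized. It
agrees with $\psi(M)$ by (a), (b) and the partner entries of $M$.
\end{proof}

\subsection{Adding rows and columns}

Let $\Delta=\{x\in\TT^r:\min x=0\}$. This is a simplex whose open faces are
the sets of vectors with given support. For $p,q\ge0$, let
$Y\subseteq\Delta^{p+q}$ consist of the tuples
$(a^1,\dots,a^p,b^1,\dots,b^q)$ such that, for all $s$ and $t$,
\begin{itemize}
\item $\supp(a^s)$ meets every tight nonface of $F$;
\item $\supp(b^t)$ is a nonface of $F$;
\item $\supp(a^s)$ meets $\supp(b^t)$.
\end{itemize}
Let $Y'\subseteq Y$ be the subset where each $\supp(a^s)$ meets every facet
of $F$. Both sets are open in $\Delta^{p+q}$, and so there is a collapse
map $Y^+\to(Y')^+$.

\begin{proposition}\label{prop:factor}
Let $d=|I|+p$, $n=|J|+q$ and $\kappa=\dim\CC+p+q$. The $\kappa$-fold
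suspension of the collapse map $Y^+\to(Y')^+$ factors up to homotopy
through $(X^r_{d,n})^+$.
\end{proposition}

\begin{proof}
Let $\tilde Y\cong\R^{p+q}\times Y$ and $\tilde Y'\cong\R^{p+q}\times Y'$
be the sets of tuples of arbitrary vectors in $\TT^r$ that satisfy the
same support conditions. Append the $a^s$ as rows to $U$ and the $b^t$ as
columns to $V$. The product is real precisely when the tuple lies in
$\tilde Y$. This defines a map
\[
f:\CC\times\tilde Y\to X^r_{d,n}.
\]
If the product stays bounded, then $(U,V)$ stays in a compact set by
Lemma~\ref{lem:proper}. The coordinates of the new vectors are bounded
below, as one sees from rows $i(k)$ and columns $j(k)$. Any limit in
$\TT^r$ of these vectors again gives a real product. Hence, $f$ is proper.

To construct a map in the other direction, we truncate. For $0\le\tau\le1$
and $u\in[0,\infty]$, put $h_\tau(u)=u/(1-\tau u)$ if $u$ is finite and
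$\tau u<1$, and $h_\tau(u)=\infty$ otherwise. For a vector $x$ with
nonempty support, define
\[
\theta_\tau(x)_k=\min x+h_\tau(x_k-\min x).
\]
This is a homotopy from the identity to $\theta=\theta_1$. It preserves
$\min x$ and satisfies $\theta_\tau(x)\ge x$. The vector $\theta(x)$ depends
only on the coordinates of $x$ that are less than $\min x+1$.

Let $\OO\subset\mu^{-1}(\NN)$ be an open ball around $(U^0,V^0)$. Suppose
that the $I\times J$ block of $M\in X^r_{d,n}$ equals $\mu(U,V)$ with
$(U,V)\in\OO$. For a new row $s$ and a new column $t$, put
\[
\hat a^s_k=M_{s,j(k)}-V_{k,j(k)},\qquad\hat b^t_k=M_{i(k),t}.
\]
Take any factorization of $M$, normalized as in Lemma~\ref{lem:rigid},
with new rows $a^s$ and new columns $b^t$. For $l\ne k$, we have
$U'_{i(k),l}\gtrsim10$ and $V'_{l,j(k)}\gtrsim100$. It follows that
\begin{equation}\label{eq:theta}
\theta(\hat a^s)=\theta(a^s)\qquad\text{and}\qquad
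\theta(\hat b^t)=\theta(b^t).
\end{equation}
Define
\[
e(M)=\bigl((U,V),\theta(\hat a^1),\dots,\theta(\hat a^p),
\theta(\hat b^1),\dots,\theta(\hat b^q)\bigr),
\]
and restrict $e$ to the open subset of $X^r_{d,n}$ where its value lies in
$\OO\times\tilde Y'$.

We claim that $e$ is proper. The preimage of a compact set is closed in
$X^r_{d,n}$, by continuity. On this preimage, the entries of $M$ are
bounded below, because $U',V'\gtrsim0$ and $\theta$ preserves minima. By
Lemma~\ref{lem:rigid} and \eqref{eq:theta}, we also have
\begin{gather*}
M_{it}\le\min_{k\in\alpha_i}\bigl(U_{ik}+\theta(\hat b^t)_k\bigr),\qquad
M_{sj}\le\min_{k\in\sigma_{i'}}\bigl(\theta(\hat a^s)_k+V_{kj}\bigr),\\
M_{st}\le\min_k\bigl(\theta(\hat a^s)_k+\theta(\hat b^t)_k\bigr),
\end{gather*}
where $i'$ is the partner of $j$. The right-hand sides are finite
continuous functions on $\OO\times\tilde Y'$. This proves the claim.

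We thus obtain continuous maps
\[
(\CC\times\tilde Y)^+\longrightarrow(X^r_{d,n})^+\longrightarrow
(\OO\times\tilde Y')^+,
\]
the second of which sends everything outside the domain of $e$ to the
point at infinity. By Lemma~\ref{lem:rigid} and \eqref{eq:theta}, the
composite is the smash product of three maps: the homotopy equivalence
$\CC^+\to\OO^+$, the identity of $S^{p+q}$, and the map $Y^+\to(Y')^+$
induced by $\theta$. Since $\theta_\tau$ can only shrink supports, it maps
the complement of $Y$ in $\Delta^{p+q}$ into the complement of $Y'$. The
third map is therefore homotopic to the collapse map.
\end{proof}

For $p=0$ we have $Y=Y'$, and $Y^+$ is the smash power
$(\Delta/F)^{\wedge q}$. As $\Delta/F\simeq\Sigma F$, \eqref{eq:plus} gives
the following.

\begin{corollary}\label{cor:smash}
If $F$ is a frame and $q\ge1$, then an iterated suspension of
$(\Sigma F)^{\wedge q}$ is a homotopy retract of $\Sigma^{d+n}B^r_{d,n}$,
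where $d=|I|$ and $n=|J|+q$.
\end{corollary}

\subsection{Proof of Theorem \ref{th:retract}}

It remains to construct frames. The {\em clique complex} of $\Lambda$
consists of all sets of pairwise adjacent vertices of $\Lambda$.

\begin{lemma}\label{lem:frames}
Let $\Lambda$ be a connected simplicial complex with at least two
vertices, and let $L$ be its clique complex. For every sufficiently large
$r$, there is a frame $F\supset\Lambda$ with $r$ vertices such that
\begin{itemize}
\item[(a)] $F$ is homotopy equivalent to the wedge of $\Lambda$ and one or
more spheres;
\item[(b)] $F\cap L=\Lambda$, and no face of $L$ contains a facet of $F$;
\item[(c)] the sets that contain no tight nonface are precisely the faces
of $F\cup L$.
\end{itemize}
\end{lemma}

\begin{proof}
For each facet $\varphi$ of $\Lambda$, form $\hat\varphi$ by adding two new
{\em private} vertices to $\varphi$, and add all proper subsets of
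$\hat\varphi$ to the complex. Then add at least four further vertices, so
that there are $r$ in total. Finally, add as an edge every pair of
vertices that is not yet an edge; call these edges {\em loose}. The
resulting complex $F$ arises from $\Lambda$ by attaching spheres along
simplices and then adding a graph. This gives (a).

The facets of $F$ are the loose edges and the sets
$\hat\varphi\setminus\{w\}$ with $w\in\hat\varphi$. Each facet of the second
kind contains a private vertex, and (b) follows. Every $\hat\varphi$ is a
tight nonface, and so is every triple of vertices that contains a loose
edge. This gives (F1), and (F2) for the loose edges. If
$\sigma=\hat\varphi\setminus\{w\}$ and $w'\notin\hat\varphi$, then $w'$ forms
a loose edge with a private vertex of $\sigma$. This gives (F2) for the
other facets.

For (F3), let $y_1,\dots,y_4$ be four of the vertices added last, and order
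the set $R$ of all other vertices cyclically. To $k\in R$, assign the edge
from $y_3$ to the successor of $k$. To $y_1,y_2,y_3$, assign three distinct
edges from $y_4$ to $R$. To $y_4$, assign $\{y_1,y_2\}$. No edge from
$\{y_1,y_2\}$ to the remaining vertices has been used. Every vertex $k$
lies in at least two such edges, and one of them avoids any given
$l\ne k$.

A face of $F\cup L$ contains no tight nonface, by (b). Conversely, let
$\rho$ contain no tight nonface. If $|\rho|\le2$, then $\rho\in F$.
Otherwise, $\rho$ contains no loose edge. Then $\rho$ is either a proper
subset of some $\hat\varphi$ or a face of $L$. This proves (c).
\end{proof}

Apply the lemma to $\Lambda=\Sigma K$. By (a), both $\Lambda$ and some
sphere are homotopy retracts of $F$. Hence, an iterated suspension of $K$
is a homotopy retract of $(\Sigma F)^{\wedge q}$ for every $q\ge1$.
Theorem~\ref{th:retract} now follows from Corollary~\ref{cor:smash}.

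\section{Computing the homology}\label{se:homology}

\subsection{Betti numbers}

Let $r\ge5$ and $s=\lfloor r/2\rfloor$, and let $F$ consist of all subsets
of $[r]$ of size at most $s$. Every set of size $s+1$ is a tight nonface,
so (F1) and (F2) hold. For (F3), take the cyclic intervals
$\sigma_{i(k)}=\{k+1,\dots,k+s\}$. At most $s$ of them contain a given
$k$, whereas $\binom{r-2}{s-1}\ge r-2>s$ facets contain $k$ and avoid a
given $l$. Thus, $F$ is a frame with $\binom rs$ facets. It is homotopy
equivalent to a wedge of $\binom{r-1}s$ spheres of equal dimension.
Corollary~\ref{cor:smash} yields Theorem~\ref{th:homology}(a), with
$n_0=|J|$.

\subsection{The chain complex for one additional row}

For fixed $r$ there are only finitely many frames, so
Corollary~\ref{cor:smash} exhibits torsion at only finitely many primes.
To obtain all primes, we let one additional row move. The space of
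admissible columns then varies with the row, and its monodromy creates
torsion.

We write $\ch(P,P')$ for the relative augmented chain complex over $\Z$ of
a pair of simplicial complexes, graded by the {\em cardinality} of the
faces. Let $2^\rho$ be the full simplex on $\rho$. Suppose that
$\rho\mapsto\mathsf E(\rho)$ is a functor from the face poset of a
simplicial complex, including $\emptyset$, to finite free chain
complexes. Define
\[
\Tot(\mathsf E)=\bigoplus_\rho\mathsf E(\rho),
\]
where the degrees in $\mathsf E(\rho)$ are lowered by $|\rho|$. The
differential is the sum of the internal differentials and the maps
$\mathsf E(\rho)\to\mathsf E(\rho\cup\{w\})$, with the usual signs. Natural
quasi-isomorphisms are preserved by tensor powers and by $\Tot$.

Let $\Lambda$, $L$ and $F$ be as in Lemma~\ref{lem:frames}. For $\rho\in L$,
put
\[
\mathsf G(\rho)=\ch(2^\rho,\Lambda\cap2^\rho),
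\]
and let $\mathsf T_q=\Tot(\mathsf G^{\tensor q})$.

\begin{lemma}\label{lem:summand}
If $\Lambda$ is contractible, then the homology of $\mathsf T_q$ is, up to
a shift in degree, a direct summand of $\widetilde H_*(B^r_{d,n};\Z)$,
where $d=|I|+1$ and $n=|J|+q$.
\end{lemma}

\begin{proof}
Take $p=1$, and let $\rho$ denote the complement of $\supp(a^1)$. By
Lemma~\ref{lem:frames}(c), the cells of $Y$ correspond to a face
$\rho\in F\cup L$ together with $q$ supports outside $F\cup2^\rho$. Up to a
shift, the reduced cellular chain complex of $Y^+$ is therefore
$\Tot(\mathsf E^{\tensor q})$, where
\[
\mathsf E(\rho)=\ch(2^{[r]},F\cup2^\rho)\qquad(\rho\in F\cup L).
\]
The collapse onto $(Y')^+$ deletes the summands for which $\rho$ contains a
facet of $F$.

The complex $\ch(2^{[r]},\Lambda)$ is acyclic. Hence, $\mathsf E(\rho)$ is
naturally quasi-isomorphic to a shift of
\[
\ch(F\cup2^\rho,\Lambda)=\ch(F,\Lambda)\oplus\mathsf G(\rho),
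\]
where we put $\mathsf G(\rho)=0$ for $\rho\notin L$. This is a natural
direct sum of chain complexes, because $F\cap L=\Lambda$. By
Lemma~\ref{lem:frames}(b), $\mathsf G(\rho)$ vanishes if $\rho$ contains a
facet of $F$. Thus, $H_*(\mathsf T_q)$ is a shifted direct summand of the
homology of both $Y^+$ and $(Y')^+$, and the collapse is the identity on
it. Now apply Proposition~\ref{prop:factor} and \eqref{eq:plus}.
\end{proof}

\subsection{Torsion in fixed rank}

Let $\Gamma$ be the disjoint union of two $4$-cycles $\Gamma_2$ and
$\Gamma_3$. To each nonempty face $\gamma$ of $\Gamma$ we attach a complex
$A_\gamma$ that is homotopy equivalent to a circle. For
$\delta\in\{2,3\}$, take two disjoint triangulated circles $c$ and $c'$. Let
$Z$ be a triangulated mapping cylinder of a map $c\to c'$ of degree
$\delta$, and let $Z'$ be a triangulated annulus with boundary $c\cup c'$.
Going around $\Gamma_\delta$, attach to its vertices and edges,
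alternately, the complexes
\[
c\ \supseteq\ c\ \subseteq\ Z\ \supseteq\ c'\ \subseteq\ c'\ \supseteq\
c'\ \subseteq\ Z'\ \supseteq\ c\ \subseteq\ c,
\]
where the first and last entries belong to the same vertex. The inclusion
$c\subseteq Z$ induces multiplication by $\pm\delta$ on $H_1$. The other
seven inclusions induce isomorphisms.

Let $W$ be the set of all vertices of these complexes, disjoint from the
vertex set $W_\Gamma$ of $\Gamma$. Put $A_\emptyset=2^W$ and
\[
A=\{\eta\cup\gamma:\gamma\in\Gamma,\ \eta\in A_\gamma\},\qquad
A'=2^W\setminus\{W\}.
\]
Take four more vertices $o,x,y,z$, and let $L$ be the join of $\Gamma$ with
the full simplex on $W\cup\{o,x,y,z\}$. For $\rho\in L$, write
$\bar\rho=\rho\cap(W\cup W_\Gamma)$. Let $\Lambda$ be obtained from $L$ by
deleting each face $\rho$ that contains $o$ and satisfies one of the
conditions
\[
x,y\in\rho;\qquad\quad x\in\rho\text{ and }\bar\rho\notin A;\qquad\quad
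y\in\rho\text{ and }\bar\rho\notin A'.
\]
Then $\Lambda$ is a cone with apex $z$. All deleted faces have at least
three vertices, so $L$ is the clique complex of $\Lambda$.

\begin{lemma}\label{lem:torsion}
Let $m\ge2$ be even and $q=m+1$. Then $H_{6m-3}(\mathsf T_q)$ has
$(\Z_{2^m-1}\oplus\Z_{3^m-1})^q$ as a direct summand.
\end{lemma}

\begin{proof}
The complex $\mathsf G(\rho)$ is spanned by the deleted faces contained in
$\rho$. Those that avoid $x$ span a subcomplex $\mathsf P(\rho)$, and those
that avoid $y$ span a subcomplex $\mathsf Q(\rho)$. The quotient of
$\mathsf G(\rho)$ by $\mathsf P(\rho)\oplus\mathsf Q(\rho)$ is spanned by all
subsets of $\rho$ that contain $\{o,x,y\}$. It is acyclic unless
$\rho=\{o,x,y\}$. In that case $\mathsf P(\rho)=\mathsf Q(\rho)=0$, and
$\mathsf G(\rho)$ is $\Z$ in degree three. Hence, the inclusion
\[
\Tot\bigl((\mathsf P\oplus\mathsf Q)^{\tensor q}\bigr)\subseteq\mathsf T_q
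\]
induces an isomorphism on homology in all degrees above $3q-3=3m$. This
includes degree $6m-3$. The smaller complex has $q$ direct summands
isomorphic to $\Tot(\mathsf P\tensor\mathsf Q^{\tensor m})$. We compute the
homology of such a summand by filtering it by $|\rho|$.

The complex $\mathsf P(\rho)\tensor\mathsf Q(\rho)^{\tensor m}$ is zero
unless $o,x,y\in\rho$, and it is acyclic if $z\in\rho$. For the remaining
$\rho$, up to a shift by two,
\[
\mathsf P(\rho)=\ch(2^{\bar\rho},A'\cap2^{\bar\rho}),\qquad
\mathsf Q(\rho)=\ch(2^{\bar\rho},A\cap2^{\bar\rho}).
\]
If $\bar\rho\cap W=\emptyset$ or $\bar\rho=W$, then $\bar\rho\in A$ and
$\mathsf Q(\rho)=0$. If $\emptyset\ne\bar\rho\cap W\ne W$, then
$\mathsf P(\rho)$ is acyclic. We are left with $\bar\rho=W\cup\gamma$, where
$\gamma$ is a vertex or an edge of $\Gamma$. Here, the homology of
$\mathsf P(\rho)$ is $\Z$ in degree $|W|+2$. It is generated by
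$W\cup\{o,y\}$, compatibly with all inclusions.

If $\gamma=\{v\}$, then $\mathsf Q(\rho)$ is $\ch(2^W,A_v)$ shifted by three.
Its homology is $H_1(A_v)\cong\Z$, in degree six. If $\gamma=\{v,v'\}$, then
$\mathsf Q(\rho)$ is the mapping cone of
\[
\ch(2^W,A_\gamma)\longrightarrow\ch(2^W,A_v)\oplus\ch(2^W,A_{v'}),
\]
shifted by three. On homology, this map is $(\pm1,\pm1)$, except that it is
$(\pm1,\pm\delta)$ for one edge of $\Gamma_\delta$. The homology of the
cone is the cokernel, which is again $\Z$ in degree six. Of the eight maps
from the vertex groups to the edge groups of $\Gamma_\delta$, one is
therefore $\pm\delta$ and the others are $\pm1$.

Taking $m$th tensor powers turns these maps into $\delta^m$ and $1$,
because $m$ is even. The first page of the spectral sequence thus
consists of one complex $\Z^4\to\Z^4$ for each $\delta$, namely the cochain
complex of a $4$-cycle with monodromy $\delta^m$. Its differential is
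injective with cokernel $\Z_{\delta^m-1}$. The cokernel lies in total
degree
\[
(|W|+2)+6m-(|W|+5)=6m-3,
\]
and there is no room for further differentials.
\end{proof}

The complex $\Lambda$ does not depend on $m$. For each sufficiently large
$r$, fix a frame for it by Lemma~\ref{lem:frames}, and put $d=|I|+1$ and
$n_0=|J|$. Lemmas~\ref{lem:summand} and \ref{lem:torsion} give the direct
summand claimed in Theorem~\ref{th:homology}(b).

Finally, consider a finite abelian group of exponent $2^ab$, where $b$ is
odd. There are arbitrarily large even $m$ such that $b$ divides $2^m-1$
and $2^a$ divides $3^m-1$. If $m+1$ is also at least the number of
generators of the group, then the group embeds in
$(\Z_{2^m-1}\oplus\Z_{3^m-1})^{m+1}$. This completes the proof of
Theorem~\ref{th:homology}.

\end{document}
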